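\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp Lusin Approximation for Horizontal Maps]{Sharp Lusin Approximation for Horizontal Maps into the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Lipschitz horizontal map from a domain in $\R^k$ to the Heisenberg group $\HH^n$, with $k$ and $n$ arbitrary. We show that $f$ has Lusin approximations by smooth horizontal maps if and only if it has Lusin approximations by smooth maps. At finite order horizontality costs derivatives, and we determine how many. If $Df$ has an $L^1$ expansion of order $M-1>0$ almost everywhere, then $f$ has horizontal $C^m$ approximations for $m<2M(M+1)/(3M+1)$. This exponent is optimal whenever $k,n\geq 2$, so the higher order Lusin theorem for horizontal curves is false for surfaces.
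\end{abstract}
\maketitle

\section{Introduction}

A function on $\R^k$ with a Taylor expansion of integer order $M$ at almost every point coincides with a $C^M$ function outside a set of small measure. This principle goes back to Whitney \cite{Whi51}, and it remains true when the expansion holds only in an integral or approximate sense \cite{CZ61,LT94}. In this article we study it for maps into the Heisenberg group $\HH^n$ which are horizontal, meaning that they solve the contact equation $\mathrm{d}z=y\cdot\mathrm{d}x$. The approximation is required to solve the same equation everywhere.

For curves there is a well developed theory. Speight \cite{Spe16} proved that absolutely continuous horizontal curves have horizontal $C^1$ Lusin approximations in $\HH^n$, but not in the Engel group. The positive result was extended to Carnot groups of step 2 \cite{LDS16} and to pliable groups \cite{JS17}, and was rederived from a Whitney extension theorem in \cite{Zim18}. Stronger negative results in higher step appear in \cite{SZ26a,SZ26b}. The work closest to ours is that of Capolli, Pinamonti and Speight \cite{CPS21}. Using \cite{PSZ19}, they showed that a horizontal curve in $\HH^1$ has horizontal $C^M$ approximations if its velocity is $M-1$ times $L^1$ differentiable almost everywhere. They also showed that, for $M=2$, approximate differentiability is not enough. Pinamonti, Speight and Zimmerman \cite{PSZ23} obtained $C^{M,\omega}$ and $C^\infty$ versions under similar $L^1$ hypotheses.

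Two difficulties appear when the domain has dimension $k\geq2$. First, the components $(x,y)$ can no longer be chosen freely and then lifted, since $y\cdot\mathrm{d}x$ must be closed. Second, the complement of a compact set can no longer be filled one interval at a time. Lipschitz maps from subsets of $\R^k$ to $\HH^n$ have Lipschitz extensions if $k\leq n$ \cite{WY10}, but in general they do not if $k>n$ \cite{BF09}.

We prove Lusin approximation theorems for Lipschitz horizontal maps with no restriction on $k$ or $n$ (Theorem \ref{main}), and we show that their exponents are optimal (Theorem \ref{sharp}). The results are as follows.
\begin{itemize}
\item Horizontal $C^\infty$ approximations exist if and only if unconstrained $C^\infty$ approximations exist. For curves, this removes the $L^1$ hypothesis from the $C^\infty$ theorem of \cite{PSZ23} in the Lipschitz case.
\item If unconstrained $C^M$ approximations exist and $M>2$, then horizontal $C^m$ approximations exist for $m<M/2$. This is optimal for all $k$ and $n$.
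\item Under the hypothesis of \cite{CPS21}, of any real order $M>1$, horizontal $C^m$ approximations exist for $m<\mu(M)$, where
\begin{equation}\label{mu}
\mu(M)=\frac{2M(M+1)}{3M+1},\qquad \mu(\infty)=\infty.
\end{equation}
This is optimal for all $k,n\geq2$.
\end{itemize}
We have $1<\mu(M)<M$ for finite $M>1$, and $\mu(M)/M\to2/3$. Thus surfaces lose asymptotically one third of their derivatives under the hypothesis for which curves lose none. For instance $\mu(2)=12/7$, so the theorem of \cite{CPS21} fails for surfaces already at second order.

To prove Theorem \ref{main} we restrict to a compact set on which $Df$ has constant rank. We choose coordinates $(t,s)$ in which $f$ is an immersion in $t$ and is stationary in $s$. We then build smooth horizontal slices depending only on $t$, one for each dyadic cube in the $s$ variables, and join each slice to its parent across a thin collar. Any error in height is corrected in the collar by a family of loops depending on $t$. Correcting height by loops is the idea of \cite{Spe16}, and the nested collars are reminiscent of the examples of Whitney \cite{Whi35} and Kaufman \cite{Kau79}. When the rank is $n$ there is no room for loops. In that case a degree argument shows that none are needed; compare the factorization theorem for $\HH^1$ in \cite{WY14}.

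The exponent \eqref{mu} comes from two different length scales. Suppose that, as $s$ moves a distance $r$, the height changes by a function of $t$ which oscillates with wavelength $\tau\leq r$. The pointwise hypothesis allows this function to have amplitude $\min(\tau^{M+1},r^{2M})$. A horizontal $C^m$ map can only produce amplitude $\tau^mr^m$ (Lemma \ref{mixed}). Comparing the two when $\tau^{M+1}=r^{2M}$ gives $m\leq\mu(M)$.

We end the introduction with the definitions used throughout. Lebesgue measure is denoted by $|\cdot|$, and regularity of maps is understood in the Euclidean sense.

\begin{definition}
We represent $\HH^n$ as $\R^n\times\R^n\times\R$, with coordinates $(x,y,z)$ and horizontal vector fields $\partial_{x_i}+y_i\partial_z$ and $\partial_{y_i}$. A locally Lipschitz map $f=(x,y,z)$ from an open subset of $\R^k$ to $\HH^n$ is \emph{horizontal} if $\mathrm{d}z=y\cdot\mathrm{d}x$ almost everywhere. We write $u=(x,y)$ for its first $2n$ components.
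\end{definition}

The last coordinate used in \cite{Spe16} is $4z-2x\cdot y$. Locally Lipschitz horizontal maps are exactly the maps which are locally Lipschitz for the Carnot--Carath\'eodory distance.

For non-integer $m>0$, the class $C^m$ consists of $C^{\lfloor m\rfloor}$ maps whose derivatives of order $\lfloor m\rfloor$ are locally H\"older with exponent $m-\lfloor m\rfloor$. For $0<L\leq\infty$ we put $C^{L-}=\bigcap_{m<L}C^m$. In particular $C^{\infty-}=C^\infty$.

\begin{definition}
A map $f\colon\Omega\to\R^{2n+1}$, with $\Omega\subset\R^k$, has \emph{Lusin approximations} of a given class if for every $\varepsilon>0$ there is $F\colon\R^k\to\R^{2n+1}$ of that class with $|\{\xi\in\Omega:F(\xi)\neq f(\xi)\}|<\varepsilon$. It has \emph{horizontal Lusin approximations} if $F$ can also be taken horizontal.
\end{definition}

Two locally Lipschitz maps have equal derivatives almost everywhere on the set where they agree. We use this repeatedly; in particular $DF=Df$ outside a set of measure less than $\varepsilon$.

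\begin{definition}\label{order}
Let $1<M<\infty$. A locally Lipschitz map $f$ has \emph{order $M$} at $\xi\in\R^k$ if there is a matrix valued polynomial $\Pi$ such that
\[r^{-k}\int_{B(\xi,r)}|Df-\Pi|=O(r^{M-1})\qquad\text{as }r\downarrow0.\]
It has order $\infty$ at $\xi$ if it has every finite order there.
\end{definition}

If $M$ is an integer and $Df$ is $M-1$ times $L^1$ differentiable at $\xi$, which means that the above holds with $o(r^{M-1})$, then $f$ has order $M$ at $\xi$. The converse holds if $f$ has some order greater than $M$.

We use the Whitney extension theorem in the following form; see \cite{Whi34} and \cite[Chapter VI]{Ste70}.

\begin{theorem}\label{whitney}
Let $K\subset\R^k$ be compact and $1<M<\infty$. Let $P_\xi$, $\xi\in K$, be polynomials of degree less than $M$ with uniformly bounded coefficients. Suppose $|D^i(P_\xi-P_\eta)(\xi)|\leq C|\xi-\eta|^{M-i}$ for $\xi,\eta\in K$ and $0\leq i<M$. Then some $g\in C^{M-}(\R^k)$ has Taylor polynomial $P_\xi$ at each $\xi\in K$. If instead the $P_\xi$ are formal power series whose truncations satisfy these hypotheses for every integer $M$, then they are the Taylor series of some $g\in C^\infty(\R^k)$.
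\end{theorem}

\begin{remark}
Our method needs a positive power of the scale to spare. It therefore says nothing about the endpoint $M=1$, and it does not decide the borderline classes $C^{\mu(M)}$ and $C^{M/2}$. In the setting of \cite{CPS21}, where $m$ and $M\geq2$ are integers, the first borderline never occurs and the answer is complete for $k,n\geq 2$ (Corollary \ref{integers}).
\end{remark}

\section{Lusin Approximation in All Dimensions}

This section is devoted to the following result.

\begin{theorem}\label{main}
Let $k,n\geq1$, let $\Omega\subset\R^k$ be open with finite measure, and let $f\colon\Omega\to\HH^n$ be locally Lipschitz and horizontal.
\begin{enumerate}
\item If $1<M\leq\infty$ and $f$ has order $M$ almost everywhere, then $f$ has horizontal Lusin approximations of class $C^{\mu(M)-}$. They can be taken of class $C^{M-}$ if the rank of $Df$ belongs to $\{0,\min(k,n)\}$ almost everywhere, as is always the case when $k=1$ or $n=1$.
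\item If $2<M\leq\infty$ and $f$ has Lusin approximations of class $C^{M-}$, then it has horizontal Lusin approximations of class $C^{(M/2)-}$.
\end{enumerate}
In particular, $f$ has horizontal $C^\infty$ Lusin approximations if and only if it has $C^\infty$ Lusin approximations.
\end{theorem}

For example, if $Df$ has locally bounded variation then $f$ has order $2$ almost everywhere \cite[Section 6.1]{EG92}. Such a map therefore has horizontal $C^1$ approximations, whatever $k$ and $n$ are.

We prove the two cases together. For finite $M$ set
\[(L,\theta)=\Big(M+1,\frac{2M}{M+1}\Big)\ \text{in case (1)},\qquad (L,\theta)=(M,1)\ \text{in case (2)}.\]
For $M=\infty$ set $(L,\theta)=(\infty,1)$. Define
\[\lambda=\frac{\theta L}{1+\theta},\qquad r_j=2^{-j},\qquad\tau_j=r_j^\theta.\]
Then $\lambda=\mu(M)$ in case (1) and $\lambda=M/2$ in case (2). In both cases $\theta\geq1$ and $1<\lambda\leq\min(M,L-1)$.

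We write $O^*(r^c)$ for a quantity which, for every real $c'<c$, is at most $C_{c'}r^{c'}$ in absolute value. Here $r$ ranges over a bounded set and $c=\infty$ is allowed. Such bounds are uniform in the points and cubes under consideration. Notice that powers of $j$ are absorbed by $O^*(r_j^c)$. To \emph{shrink} a set $K$ of positive measure means to replace it by a compact subset of positive measure.

We begin with three elementary lemmas.

\begin{lemma}\label{basic}
A locally Lipschitz horizontal map $f$ satisfies $\mathrm{d}z=y\cdot\mathrm{d}x$ along every segment in its domain. Almost everywhere, $\sum_i\mathrm{d}x_i\wedge\mathrm{d}y_i=0$ and $\operatorname{rank}Df=\operatorname{rank}Du\leq n$.
\end{lemma}

\begin{proof}
The identity $z(\eta)-z(\xi)=\int_{[\xi,\eta]}y\cdot\mathrm{d}x$ holds for almost every small translate of a given segment. It passes to the limit, because $y$ converges uniformly and the tangential derivative of $x$ converges weakly. Taking the distributional exterior derivative of the contact equation gives the second identity. It says that the image of $Du$ is isotropic in $\R^{2n}$, so has dimension at most $n$. Finally, $\mathrm{d}z$ is a linear combination of the $\mathrm{d}x_i$.
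\end{proof}

\begin{lemma}\label{patch}
Let $1<c\leq\infty$. Suppose every subset of $\Omega$ of positive measure contains a set of positive measure on which $f$ agrees with a horizontal $C^{c-}$ map, defined in a neighbourhood of that set. Then $f$ has horizontal Lusin approximations of class $C^{c-}$.
\end{lemma}

\begin{proof}
Countably many such sets cover almost all of $\Omega$. Apply the Vitali covering theorem at their density points. This gives finitely many disjoint closed balls $B_i=\overline{B}(\xi_i,R_i)$, and horizontal $C^{c-}$ maps $F_i$ defined near $B_i$, such that $\sum_i|B_i\cap\{F_i=f\}|>|\Omega|-\varepsilon$. For small $\delta>0$ the same inequality holds for the concentric balls $(1-4\delta)B_i$.

On $(1-2\delta)B_i$ put $F(\xi)=F_i(\xi_i+\chi(\xi)(\xi-\xi_i))$, where $\chi$ is a smooth cutoff equal to $1$ on $(1-4\delta)B_i$ and to $0$ outside $(1-3\delta)B_i$. Choose a smooth horizontal curve from $F_i(\xi_i)$ to $0$ which is constant near its endpoints. For instance, follow finitely many horizontal vector fields, pausing at each corner. On the remaining shell of $B_i$ let $F$ traverse this curve as a function of $|\xi-\xi_i|$. Put $F=0$ outside the balls.
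\end{proof}

\begin{lemma}\label{flat}
Let $0<c\leq\infty$ and suppose $g\in C^{c-}$ vanishes almost everywhere on a set $K$ of positive measure. Then all derivatives of $g$ of order less than $c$ vanish almost everywhere on $K$. Hence, after shrinking $K$, we have $D^ig=O^*(\dist(\cdot,K)^{c-i})$ near $K$ for $0\leq i<c$.
\end{lemma}

\begin{proof}
The gradient of a $C^1$ function vanishes almost everywhere on its zero set. Iterate this and apply Taylor's theorem.
\end{proof}

From now on we fix a set $K\subset\Omega$ of positive measure and verify the hypothesis of Lemma \ref{patch} for it.

\begin{lemma}\label{euclid}
After shrinking $K$, there is $\tilde f=(\tilde u,\tilde z)\in C^{M-}(\R^k)$ equal to $f$ on $K$. In case (1) we may also require that
\begin{equation}\label{average}
r^{-k}\int_{B(\xi,r)}|Du-D\tilde u|=O^*(r^{M-1})\qquad\text{for }\xi\in K\text{ and small }r.
\end{equation}
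\end{lemma}

\begin{proof}
In case (2) there is nothing to prove. Consider case (1) with $M$ finite. We may assume that $\Pi$ in Definition \ref{order} has degree less than $M-1$. Since $Df$ is curl free, integration by parts gives
\[\int(\operatorname{curl}\Pi)(\xi+r\zeta)\,\psi(\zeta)\dd\zeta=O(r^{M-2})\]
for every test function $\psi$. As $\operatorname{curl}\Pi$ has degree less than $M-2$, it vanishes. So $\Pi=DP_\xi$ for a polynomial $P_\xi$ of degree less than $M$ with $P_\xi(\xi)=f(\xi)$.

Discarding an arbitrarily small part of $K$, we may assume that $K$ is compact, that the coefficients of $P_\xi$ are bounded, and that the estimate in Definition \ref{order} is uniform on $K$. Summing the Poincar\'e inequality over the balls $B(\xi,2^{-i}r)$ gives $r^{-k}\int_{B(\xi,r)}|f-P_\xi|\leq Cr^M$ for small $r$. Hence the mean of $|P_\xi-P_\eta|$ on $B(\xi,|\xi-\eta|)$ is at most $C|\xi-\eta|^M$. By equivalence of norms on polynomials of bounded degree, Theorem \ref{whitney} applies. It provides $\tilde f$, and \eqref{average} follows from Taylor's theorem.

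If $M=\infty$, do this for each integer order, discarding sets of small total measure. The polynomials of different orders are truncations of one another, so the last part of Theorem \ref{whitney} applies.
\end{proof}

We next choose coordinates. Shrink $K$ so that, at every point of $K$, the map $f$ is differentiable, $Df=D\tilde f$, the contact equation and the conclusions of Lemma \ref{basic} hold, and $Df$ has a fixed rank $\rho\leq\min(k,n)$. Put $d=k-\rho$ and fix a density point $\xi_0\in K$.

There is a linear symplectic map $S$ of $\R^{2n}$ sending the image of $Du(\xi_0)$ to the span of the first $\rho$ coordinate axes of $x$. The form $S^*(y\cdot\mathrm{d}x)-y\cdot\mathrm{d}x$ is the differential of a quadratic polynomial $\kappa$. The diffeomorphism $(u,z)\mapsto(Su,z+\kappa(u))$ preserves the contact equation, and we compose $f$ and $\tilde f$ with it. The functions $\tilde x_1,\ldots,\tilde x_\rho$, together with $d$ suitable linear functions, now form a $C^{M-}$ chart near $\xi_0$. We shrink $K$ into this chart and use it as our coordinate system. These changes preserve horizontality, the classes $C^{c-}$ for $1<c\leq M$, and \eqref{average}.

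Points of the domain are now written $\xi=(t_\xi,s_\xi)\in\R^\rho\times\R^d$. Write $x=(X,a)$ and $y=(p,b)$, with $X,p\in\R^\rho$ and $a,b\in\R^{n-\rho}$. The contact equation reads
\begin{equation}\label{contact}
\mathrm{d}z=p\cdot\mathrm{d}X+b\cdot\mathrm{d}a.
\end{equation}
We have $\tilde f=(t,\tilde a,\tilde p,\tilde b,\tilde z)$, and after multiplying by a cutoff we may assume the last four entries are defined on $\R^k$. Since $D\tilde f$ has rank $\rho$ on $K$,
\begin{equation}\label{stationary}
\partial_s\tilde f=0\quad\text{on }K.
\end{equation}
Any of $\rho$, $d$ and $n-\rho$ may be zero, in which case the corresponding variables are absent.

For $g\in C^{M-}(\R^k)$ and $\xi\in K$, let $J_\xi g$ be the Taylor polynomial at $t_\xi$ of $t\mapsto g(t,s_\xi)$, with all terms of degree less than $M$. If $M=\infty$, let $J_\xi g=g(\cdot,s_\xi)$. In either case $\{J_\xi g\}_{\xi\in K}$ is a bounded family in $C^\infty(\R^\rho)$, meaning that derivatives of each order are uniformly bounded on bounded sets. If $\partial_sg=0$ almost everywhere on $K$, then Lemma \ref{flat} gives, after shrinking $K$,
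\begin{equation}\label{jet}
g(\eta)-J_\xi g(t_\eta)=O^*(|\eta-\xi|^M)\qquad\text{for }\xi\in K,\ \eta\in\R^k.
\end{equation}

We now construct the collars. Let $\mathcal{Q}_j$ be the family of half-open dyadic cubes of side $r_j$ in $\R^d$, for $j\geq j_0$. Whenever a cube $Q$ is under discussion, $j$ denotes its generation and $P$ its parent. Define open, possibly empty, rectangles recursively by
\[R_Q=\operatorname{int}Q\cap R_P^-,\qquad R_Q^-=\{s\in R_Q:\dist(s,\partial R_Q)>r_j/j^2\},\]
starting from $R_Q=\operatorname{int}Q$ when $j=j_0$. Choose smooth $\chi_Q\colon\R^d\to[0,1]$, compactly supported in $R_Q$ and equal to $1$ on $R_Q^-$, with $|D^i\chi_Q|\leq C_i(j^2/r_j)^i$. Let $\Sigma$ be the set of $s$ such that $s\in R_Q^-$ for every cube $Q\ni s$. We have $|R_Q\setminus R_Q^-|\leq2dj^{-2}|Q|$. Hence we may fix $j_0$ large and shrink $K$ so that
\[K\subset\R^\rho\times\Sigma.\]
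If $d=0$, each $\mathcal{Q}_j$ has one element and $\chi_Q=1$.

The next lemma splits data on $K$ into increments indexed by cubes. It is important that the increments are small for all $t$, including those far from $K$.

\begin{lemma}\label{split}
Let $\vartheta\geq1$, $\ell_j=r_j^\vartheta$ and $0<c\leq\infty$. Let $E\subset\R^\rho\times\R^d$ be bounded and let $\{T_\xi\}_{\xi\in E}$ be a bounded family in $C^\infty(\R^\rho)$. Suppose that for each fixed $C_0\geq1$,
\begin{equation}\label{compatible}
T_\xi(t)-T_\eta(t)=O^*(\ell_j^c)
\end{equation}
whenever $|t-t_\xi|,|t-t_\eta|\leq C_0\ell_j$ and $|s_\xi-s_\eta|\leq C_0r_j$. Then there are smooth functions $g_Q$ on $\R^\rho$ such that
\[\sup|D^ig_Q|=O^*(\ell_j^{c-i})\ \text{ for each }i\geq0,\qquad\sum_{Q\ni s_\xi}g_Q(t_\xi)=T_\xi(t_\xi)\ \text{ for }\xi\in E.\]
\end{lemma}

\begin{proof}
On a ball of radius $\ell$ we have, for $N>i$, the interpolation inequality
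\[\sup|D^ig|\leq C\big(\ell^{-i}\sup|g|+\ell^{N-i}\sup|D^Ng|\big).\]
Taking $N$ large, we see that \eqref{compatible} implies $D^i(T_\xi-T_\eta)(t)=O^*(\ell_j^{c-i})$ for every $i$, under the same conditions.

For each $j$ fix a smooth partition of unity $\{\psi_I\}$ on $\R^\rho$ with $|D^i\psi_I|\leq C_i\ell_j^{-i}$, whose supports have bounded overlap and diameter at most $\ell_j$. Let $E_Q=\{t_\xi:\xi\in E,\ s_\xi\in Q\}$. Call $I$ \emph{active} for $Q$ if there is $\xi\in E$ with $s_\xi\in Q$ and $\dist(t_\xi,\operatorname{supp}\psi_I)<\ell_j$. In that case choose one such $\xi$ and put $T_{I,Q}=T_\xi$. Define recursively
\[g_Q=\sum_{I\text{ active}}\psi_I\,(T_{I,Q}-S_P),\qquad S_Q=S_P+g_Q,\]
where $S_P=0$ if $j=j_0$.

On the open $\ell_j$-neighbourhood of $E_Q$ the active $\psi_I$ sum to $1$, so there $S_Q=\sum\psi_IT_{I,Q}$. Hence $S_Q(t_\xi)\to T_\xi(t_\xi)$ as $Q$ decreases to $s_\xi$, which is the second assertion. An active $\psi_I$ is supported in the open $2\ell_j$-neighbourhood of $E_Q\subset E_P$, and $2\ell_j\leq\ell_{j-1}$. So for $j>j_0$,
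\[g_Q=\sum_{I,I'}\psi_I\psi_{I'}\,(T_{I,Q}-T_{I',P}),\]
where $I$ is active for $Q$ and $I'$ for $P$. The first assertion follows from the Leibniz rule. For $j=j_0$ it follows from boundedness of the family.
\end{proof}

We now assemble such increments into exact solutions of \eqref{contact}. Fix smooth functions $\varphi_1,\ldots,\varphi_5$ on $[0,1]$ as follows. The functions $\varphi_1$ and $\varphi_2$ increase from $0$ to $1$, with derivatives supported in $(0,1/3)$ and $(1/3,2/3)$ respectively. The functions $\varphi_3$ and $\varphi_4$ are supported in $(2/3,1)$, and
\begin{equation}\label{loop}
\varphi_5(\sigma)=\int_0^\sigma\varphi_4\varphi_3',\qquad\varphi_5(1)=1.
\end{equation}
Thus $(\varphi_3,\varphi_4)$ is a loop enclosing unit area.

\begin{lemma}\label{assemble}
Let $\alpha_Q,\beta_Q\colon\R^\rho\to\R^{n-\rho}$ be smooth, with derivatives of each order $i\geq0$ uniformly $O^*(r_j^{M-i})$.
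\begin{enumerate}
\item[(a)] There is a horizontal map $F_0=(t,a_0,p_0,b_0,z_0)$ of class $C^{M-}$ on $\R^k$ such that $(a_0,b_0)(t,s)=\sum_{Q\ni s}(\alpha_Q,\beta_Q)(t)$ for $s\in\Sigma$.
\item[(b)] Suppose $\rho<n$ or $d=0$. Let $w_Q\colon\R^\rho\to\R$ be smooth, with derivatives of each order $i\geq0$ uniformly $O^*(\tau_j^{L-i})$. Then there is a horizontal map $F$ of class $C^{\lambda-}$ on $\R^k$ whose components $X,a,b,z$ are equal, for $s\in\Sigma$, to
\[t,\qquad a_0,\qquad b_0,\qquad z_0+\sum_{Q\ni s}w_Q(t).\]
In case (1), $F$ can be taken of class $C^{M-}$ if $\rho=0$ or $d=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_Q=a_P+\alpha_Q$ and $b_Q=b_P+\beta_Q$, where $a_P=b_P=0$ if $j=j_0$. Let $e_1$ be the first basis vector of $\R^{n-\rho}$ and let $\nabla$ be the gradient in $t$. Let $A_j>0$ be numbers to be chosen. In the following sums $\varphi_i$ stands for $\varphi_i(\chi_Q(s))$, and dots denote inner products in $\R^{n-\rho}$. Define $F=(t,\hat a,\hat p,\hat b,\hat z)$ by
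\begin{align*}
\hat a&=\sum_Q\big(\varphi_1\alpha_Q+\varphi_3A_je_1\big),\qquad
\hat b=\sum_Q\big(\varphi_2\beta_Q+\varphi_4A_j^{-1}w_Qe_1\big),\\
\hat z&=\sum_Q\big(\varphi_1\,\alpha_Q\cdot b_P+\varphi_3A_j\,e_1\cdot b_Q+\varphi_5w_Q\big),\\
\hat p&=\sum_Q\big(\varphi_1\,\alpha_Q\cdot\nabla b_P-\varphi_2\,\beta_Q\cdot\nabla a_Q+\varphi_3A_j\,e_1\cdot\nabla b_Q\\
&\hspace{4cm}-\varphi_4A_j^{-1}w_Q\,e_1\cdot\nabla a_Q+\varphi_5\nabla w_Q\big).
\end{align*}
Define $F_0$ by the same formulas with $\varphi_3,\varphi_4,\varphi_5$ replaced by $0$. If $d=0$, the terms containing $e_1$ vanish and are omitted. Since $(\varphi_1,\ldots,\varphi_5)(1)=(1,1,0,0,1)$, both maps have the stated values for $s\in\Sigma$.

We show by induction that the partial sum over generations at most $j$ is horizontal. The empty sum $(t,0,0,0,0)$ is horizontal. The terms of generation $j$ are compactly supported in $s$ in the disjoint sets $R_Q$. On $\R^\rho\times R_Q$ the previous partial sum is a function $(t,a_P,p_P,b_P,z_P)$ of $t$ alone, with $\nabla z_P=p_P+b_P\cdot\nabla a_P$. Regard the new partial sum, for which we also use hats, as a function of $t$ and $\sigma=\chi_Q(s)$. We have $\hat b=b_P$ where $\varphi_1'\neq0$, and $\hat b=b_Q+\varphi_4A_j^{-1}w_Qe_1$ where $\varphi_3'\neq0$. Hence, by \eqref{loop},
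\[\hat b\cdot\partial_\sigma\hat a=\varphi_1'\,\alpha_Q\cdot b_P+\varphi_3'A_j\,e_1\cdot b_Q+\varphi_3'\varphi_4w_Q=\partial_\sigma\hat z.\]
Also $\varphi_1=1$ on the supports of $\varphi_2$ and $\varphi_4$, so
\[\hat b\cdot\nabla\hat a=b_P\cdot\nabla a_P+\varphi_1\,b_P\cdot\nabla\alpha_Q+\big(\varphi_2\beta_Q+\varphi_4A_j^{-1}w_Qe_1\big)\cdot\nabla a_Q.\]
Adding $\hat p$ gives $\nabla\hat z$. This proves \eqref{contact}, and the same computation applies to $F_0$.

It remains to prove convergence. Suppose first that $M$ is finite. Say that a term has \emph{size $B$ at scale $\ell$}, where $B$ and $\ell\leq1$ are powers of $r_j$, if its derivatives of each order $i\geq0$ are $O^*(B\ell^{-i})$. As supports are disjoint, the sum of such terms over one generation has the same property. By interpolation, its $C^m$ norm is $O^*(B\ell^{-m})$ for every real $m>0$. So the sum over all generations converges in $C^m$ if $B=\ell^c$ and $m<c$.

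Since $M>1$, summing over the ancestors of $Q$ shows that the derivatives of order $i$ of $a_Q$, $b_Q$, $\nabla a_Q$ and $\nabla b_Q$ are bounded by $C_ir_j^{-i}$. Take $A_j=r_j^\lambda$, and notice that $\tau_j^L/A_j=\tau_j^\lambda$ by the definition of $\lambda$. Then:
\begin{itemize}
\item terms containing $\varphi_1$ or $\varphi_2$ have size $r_j^M$ at scale $r_j$;
\item terms containing $\varphi_3$ have size $r_j^\lambda$ at scale $r_j$;
\item terms containing $\varphi_4$ have size $\tau_j^\lambda$ at scale $\tau_j$;
\item terms containing $\varphi_5$ have size $\tau_j^{L-1}$ at scale $\tau_j$.
\end{itemize}
Hence $F_0\in C^{M-}$ and $F\in C^{\lambda-}$. The series converge in $C^1$, so both maps are horizontal.

In case (1) we have $L-1=M$. If $d=0$, the terms containing $\varphi_3$ or $\varphi_4$ are absent, so $F\in C^{M-}$. If $\rho=0$, the $w_Q$ are constants which are $O^*(r_j^{2M})$. We then take $A_j=r_j^M$ instead, and every term has size $r_j^M$ at scale $r_j$.

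Finally suppose $M=\infty$. Choose integers $N_j\to\infty$ so slowly that $\sup|D^iw_Q|\leq r_j^{2N_j}$ for all $i\leq N_j$, all $Q\in\mathcal{Q}_j$ and all large $j$. Take $A_j=r_j^{N_j}$. Then each derivative of each term decays faster than any power of $r_j$, so the series converge in $C^\infty$.
\end{proof}

By \eqref{stationary} and \eqref{jet}, the functions $J_\xi(\tilde a,\tilde b)$ satisfy the hypothesis of Lemma \ref{split} with $E=K$, $\vartheta=1$ and $c=M$. Let $(\alpha_Q,\beta_Q)$ be the resulting increments and let $F_0$ be given by Lemma \ref{assemble}(a). These remain fixed from now on. We have $(X,a,b)=(t,a_0,b_0)$ on $K$, and it remains to correct the error in height
\[W=z-z_0\qquad\text{on }K.\]
In case (1) we will estimate $W$ by integrating along the paths given by the next lemma. By a \emph{fibre} we mean a set $\{t\}\times\R^d$.

\begin{lemma}\label{paths}
Suppose $e$ is Lipschitz near $K$ and $r^{-k}\int_{B(\xi,r)}|De|=O^*(r^{M-1})$ for $\xi\in K$. After shrinking $K$, any $\xi,\eta\in K$ are joined by a path made of two segments, of length at most $3|\xi-\eta|$, along which the total variation of $e$ is $O^*(|\xi-\eta|^M)$. If $\xi$ and $\eta$ lie in the same fibre, the path can be chosen in that fibre.
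\end{lemma}

\begin{proof}
We may assume that $K$ has small diameter. Let
\[h(\xi)=\limsup_{\eta\to\xi}\frac{|e(\eta)-e(\xi)|}{|\eta-\xi|}.\]
This is a bounded Borel function, equal to $|De|$ almost everywhere, whose integral over any segment bounds the variation of $e$ there. Put $r=|\xi-\eta|$. Using polar coordinates,
\begin{align*}
r^{-k}\int_{B(\xi,2r)}\Big(\int_{[\xi,\zeta]}h\Big)\dd\zeta
&\leq C\int_{B(\xi,2r)}\frac{h(\zeta)}{|\zeta-\xi|^{k-1}}\dd\zeta\\
&\leq C\sum_{r_j\leq4r}r_j^{1-k}\int_{B(\xi,r_j)}h=O^*(r^M).
\end{align*}
The same holds at $\eta$. So a suitable $\zeta\in B(\xi,r)$ gives the required path $[\xi,\zeta]\cup[\zeta,\eta]$.

This argument works inside a fibre, with $d$ in place of $k$, provided that
\[H_j(\xi):=r_j^{-d}\int_{|\sigma|<r_j}h(t_\xi,s_\xi+\sigma)\dd\sigma=O^*(r_j^{M-1})\qquad\text{for }\xi\in K.\]
The $r_j$-neighbourhood of $K$ is covered by $O(r_j^{-k})$ balls of radius $2r_j$ centred in $K$. By Fubini's theorem, $\int_KH_j=O^*(r_j^{M-1})$. The subset of $K$ where $H_j>j^2\int_KH_j$ has measure at most $j^{-2}$. Discarding these subsets for all large $j$ gives the required bound.
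\end{proof}

\begin{lemma}\label{height}
After shrinking $K$, there is a bounded family $\{T_\xi\}_{\xi\in K}$ in $C^\infty(\R^\rho)$ with $T_\xi(t_\xi)=W(\xi)$ such that, for $\xi,\eta\in K$,
\begin{align}
W(\eta)-T_\xi(t_\eta)&=O^*(|\eta-\xi|^L),\label{across}\\
W(\eta)-W(\xi)&=O^*(|\eta-\xi|^{\theta L})\qquad\text{if }t_\xi=t_\eta.\label{along}
\end{align}
\end{lemma}

\begin{proof}
Almost everywhere on $K$ we have $D(a_0,b_0)=D(\tilde a,\tilde b)$. So $\partial_s(a_0,b_0)=0$ there by \eqref{stationary}, and hence also $\partial_sz_0=b_0\cdot\partial_sa_0=0$. In case (2) we take $T_\xi=J_\xi(\tilde z-z_0)$, and both estimates follow from \eqref{jet}.

Consider case (1), where $L=M+1$ and $\theta L=2M$. Put
\[u_1=(t,a_0,\tilde p,b_0),\qquad e=u-u_1,\qquad q=\tilde p-p_0.\]
Then $e=0$ on $K$. Apply the identity $\sum\mathrm{d}x_i\wedge\mathrm{d}y_i=0$ to $f$ and to $F_0$ and subtract. This shows that the $2$-form $\mathrm{d}(q\cdot\mathrm{d}t)$ vanishes almost everywhere on $K$. By Lemma \ref{flat}, we may shrink $K$ so that
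\begin{equation}\label{three}
|D(\tilde u-u_1)|+|\partial_su_1|+|\mathrm{d}(q\cdot\mathrm{d}t)|=O^*(\dist(\cdot,K)^{M-1}).
\end{equation}
Together with \eqref{average}, this allows us to apply Lemma \ref{paths} to $e$.

Extend $W$ to a neighbourhood of $K$ by
\[W=z-z_0-p\cdot(X-t)-b\cdot(a-a_0).\]
By Lemma \ref{basic} and \eqref{contact}, for both $f$ and $F_0$, we have along every segment
\begin{equation}\label{dW}
\mathrm{d}W=(p-p_0)\cdot\mathrm{d}t+(b-b_0)\cdot\mathrm{d}a_0-(X-t)\cdot\mathrm{d}p-(a-a_0)\cdot\mathrm{d}b.
\end{equation}
Let $\gamma$ be the path from $\xi$ to $\eta$ given by Lemma \ref{paths}, and let $r=|\xi-\eta|$. Since $e(\xi)=0$, the functions $X-t$, $a-a_0$, $p-\tilde p$ and $b-b_0$ are $O^*(r^M)$ on $\gamma$.

If $\gamma$ lies in a fibre, the first term in \eqref{dW} vanishes. Further, $a_0$, $p$ and $b$ have variation $O^*(r^M)$ along $\gamma$, because this holds for $e$ and, by \eqref{three}, for $u_1$. Integrating \eqref{dW} gives \eqref{along}.

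In general $a_0$, $p$ and $b$ have variation $O(r)$ along $\gamma$, so
\[W(\eta)-W(\xi)=\int_\gamma q\cdot\mathrm{d}t+O^*(r^{M+1}).\]
Compare $\gamma$ with the path from $\xi$ to $(t_\eta,s_\xi)$ to $\eta$. Together they bound two triangles of area $O(r^2)$ within distance $O(r)$ of $\xi$. By Stokes' theorem and \eqref{three}, the two integrals of $q\cdot\mathrm{d}t$ differ by $O^*(r^{M+1})$. The second segment of the new path contributes nothing, and on the first we have $q=J_\xi q+O^*(r^M)$. Hence \eqref{across} holds with
\[T_\xi(t)=W(\xi)+\int_0^1J_\xi q\big(t_\xi+\sigma(t-t_\xi)\big)\cdot(t-t_\xi)\dd\sigma.\qedhere\]
\end{proof}

When $\rho=n<k$ we cannot use Lemma \ref{assemble}(b). We need an exact version of \eqref{along} instead.

\begin{lemma}\label{factor}
Suppose $\rho=n<k$. After shrinking $K$, we have $f(\xi)=f(\eta)$ whenever $\xi,\eta\in K$ lie in the same fibre.
\end{lemma}

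\begin{proof}
Here $x=X$, and $X-t$ vanishes together with its derivative on $K$. Shrink $K$ so that, for some small $\delta>0$,
\begin{equation}\label{cone}
|X(\eta)-t_\eta|\leq|\eta-\xi|/2\qquad\text{for }\xi\in K,\ |\eta-\xi|\leq20\delta,
\end{equation}
and so that $K$ lies in the open ball of radius $\delta$ about a point $(t_0,s_0)\in K$. Let $U=B(t_0,10\delta)\subset\R^n$ and $V=B(s_0,\delta)\subset\R^d$. By \eqref{cone}, $|X-t_0|>4\delta$ on $\partial U\times V$.

Let $\psi\in C_c^\infty(\R^{2n+1})$ be supported in $\{|x-t_0|<2\delta\}$, and consider the form $f^*(\psi\dd x_1\wedge\dots\wedge\mathrm{d}x_n)$ on $U\times V$. It vanishes near $\partial U\times V$. It is closed in the sense of distributions, because pullback by a Lipschitz map commutes with $\mathrm{d}$ and $\operatorname{rank}Df\leq n$. Testing against $(d-1)$-forms in the variable $s$ shows that
\[I_\psi(s)=\int_U\psi(f(t,s))\det\partial_tX(t,s)\dd t\]
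has zero distributional gradient in $V$. It is continuous by weak continuity of Jacobians, so it is constant.

By the area formula, $I_\psi(s)=\int N_\psi(x,s)\dd x$, where
\[N_\psi(x,s)=\sum_{t\in U,\ X(t,s)=x}\psi(f(t,s))\operatorname{sgn}\det\partial_tX(t,s).\]
Multiplying $\psi$ by arbitrary smooth functions of $x$, we deduce that for all $s,s'\in V$ we have $N_\psi(\cdot,s)=N_\psi(\cdot,s')$ almost everywhere.

Let $K_s=\{t:(t,s)\in K\}$. If $x\in K_s$, then \eqref{cone} gives $|X(t,s)-x|\geq|t-x|/2$ on $U$. The sum therefore has the single term $t=x$, and $N_\psi(x,s)=\psi(f(x,s))$. Using countably many $\psi$, we obtain $f(t,s)=f(t,s')$ for almost every $t\in K_s\cap K_{s'}$. Finally,
\[\iint|K_s\cap K_{s'}|\dd s\dd s'=\int|\{s:(t,s)\in K\}|^2\dd t>0.\]
So for some $s'$ the set $\{(t,s)\in K:f(t,s)=f(t,s')\}$ has positive measure. We replace $K$ by this set.
\end{proof}

If $\rho=n$ then $F_0=(t,0,0)$, so Lemma \ref{factor} makes the left side of \eqref{along} zero. We do not shrink $K$ again. By Egorov's theorem there is a compact set $K'\subset K$ of positive measure such that $r^{-k}|B(\xi,r)\setminus K|\to0$ as $r\downarrow0$, uniformly for $\xi\in K'$.

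\begin{proposition}\label{final}
The family $\{T_\xi\}_{\xi\in K'}$ satisfies \eqref{compatible} with $\vartheta=\theta$ and $c=L$. If $\rho=n$, it does so with no restriction on $|s_\xi-s_\eta|$.
\end{proposition}

\begin{proof}
Fix $C_0$. Since the family is bounded, it suffices to consider large $j$. Let $\xi,\eta\in K'$ be as in \eqref{compatible} and let $B$ be the closed ball of radius $C_0\tau_j$ about $t_\xi$. For $t'\in B$ and $\sigma\in\R^d$ with $|\sigma|<\tau_j$, the points
\[\xi'=(t',s_\xi+\sigma),\qquad\eta'=(t',s_\eta+\sigma)\]
lie within distance $O(\tau_j)$ of $\xi$ and $\eta$ respectively. By the choice of $K'$, both belong to $K$ for at least half of the pairs $(t',\sigma)$. For such a pair, apply \eqref{across} to $\xi,\xi'$ and to $\eta,\eta'$, and apply \eqref{along} to $\xi',\eta'$. This gives
\[|T_\xi(t')-T_\eta(t')|\leq|W(\xi')-W(\eta')|+O^*(\tau_j^L)=O^*(\tau_j^L),\]
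since $r_j^{\theta L}=\tau_j^L$. If $\rho=n$ then $W(\xi')=W(\eta')$, however far apart these points are.

The desired estimate thus holds on at least half of $B$. For any $N$, the function $T_\xi-T_\eta$ differs on $B$ by $O(\tau_j^N)$ from a polynomial of degree less than $N$. The supremum of such a polynomial on a ball is at most a constant, depending only on $N$ and $\rho$, times its supremum on any subset of half the measure. Taking $N$ large gives the estimate on all of $B$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Suppose first that $\rho<n$ or $d=0$. By Proposition \ref{final} and Lemma \ref{split}, there are functions $w_Q$ as in Lemma \ref{assemble}(b) with $\sum_{Q\ni s_\xi}w_Q(t_\xi)=W(\xi)$ on $K'$. Let $F$ be the resulting horizontal map.

Suppose instead that $\rho=n<k$. Choose one point of $K'$ in each fibre which meets $K'$, and apply Lemma \ref{split}, with no $s$ variables, to the projection of $K'$ to $\R^n$. The sum of the increments is a function $w\in C^{L-}(\R^n)$. By Lemma \ref{factor} it satisfies $w(t_\xi)=z(\xi)$ for all $\xi\in K'$. Let $F(t,s)=(t,\nabla w(t),w(t))$, which is horizontal and of class $C^{(L-1)-}$.

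In either situation $F$ is of class $C^{\lambda-}$. In case (1) it is of class $C^{M-}$ if $\rho\in\{0,\min(k,n)\}$. The maps $F$ and $f$ have the same components $X,a,b,z$ on $K'$. The derivatives of these components then agree almost everywhere on $K'$, and $\mathrm{d}X=\mathrm{d}t$ there. So \eqref{contact} shows that the components $p$ also agree almost everywhere on $K'$. Returning to the original coordinates, we have verified the hypothesis of Lemma \ref{patch}. This proves Theorem \ref{main}.

\section{A Surface Without Smoother Approximation}

We now show that neither exponent in Theorem \ref{main} can be increased.

\begin{theorem}\label{sharp}
Let $\varepsilon>0$. In each of the following cases there is a Lipschitz horizontal map $f\colon(0,1)^k\to\HH^n$ with the stated regularity such that
\begin{equation}\label{small}
|\{\xi\in(0,1)^k:F(\xi)=f(\xi)\}|<\varepsilon
\end{equation}
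for every horizontal map $F$ of class $C^m$.
\begin{enumerate}
\item $k,n\geq2$, $1<M<\infty$ and $m>\mu(M)$; the map $f$ has order $M$ almost everywhere.
\item $k,n\geq1$, $2<M<\infty$ and $m>M/2$; the map $f$ has Lusin approximations of class $C^M$.
\end{enumerate}
\end{theorem}

The main work is in (1); part (2) is a variation in the spirit of the example in \cite{CPS21}. Decreasing $m$ slightly, we assume that it is not an integer. The obstruction is the following estimate, in which $\Delta_hg(t,s)=g(t+h,s)-g(t,s)$.

\begin{lemma}\label{mixed}
Let $m>1$ be a non-integer and $N>2m$ an integer. Let $A$, $B$ and $Z$ be of class $C^m$ near $(t_0,s_0)\in\R^2$, with $\partial_sZ=B\cdot\partial_sA$. Suppose that $A$, $B$ and their derivatives of order less than $m$ vanish at $(t_0,s_0)$. Then for small $r$,
\[|\Delta_h^NZ(t,s')-\Delta_h^NZ(t,s)|\leq Ch^mr^m\]
whenever $0<h\leq r$ and $|t-t_0|,|s-s_0|,|s'-s_0|\leq2r$.
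\end{lemma}

\begin{proof}
Let $v$ be either $A$ or $B$. Within distance $O(r)$ of $(t_0,s_0)$ we have $|v|\leq Cr^m$ and $|\partial_sv|\leq Cr^{m-1}$. We also have $|\Delta_h^iv|\leq Ch^m$ for $m<i\leq N$. By the Leibniz rule for differences, the quantity to be estimated is
\[\sum_{i=0}^N\binom Ni\int_s^{s'}\Delta_h^iB(t,\sigma)\cdot\partial_\sigma\Delta_h^{N-i}A(t+ih,\sigma)\dd\sigma.\]
If $i>m$, the integrand is $O(h^mr^{m-1})$. Otherwise $N-i>m$, and we integrate by parts. The boundary terms are then $O(r^mh^m)$ and the new integrand is $O(r^{m-1}h^m)$.
\end{proof}

For part (1), choose $M_1>M$ with $\mu(M_1)<m$, and now put $\theta=2M_1/(M_1+1)$. Then $1<\theta<\min(2,M_1)$. In this section we use the scales $r_{j+1}=r_j^4$ and $\tau_j=r_j^\theta$, so that
\[\tau_j^{M_1+1}=r_j^{2M_1}.\]
Let $G_j$ be the closed $\tau_j$-neighbourhood of $r_j\mathbb{Z}$ and let $G=\bigcup_{j\geq1}G_j$. Choose $r_1$ so small that $\tau_j<r_j/4$ for all $j$ and $|G\cap(0,1)|<\varepsilon$. By the Borel--Cantelli lemma, for almost every $s_0$ there is $j_1$ such that
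\begin{equation}\label{typical}
\dist(s_0,G_j)\geq r_j/j^2\qquad\text{for all }j\geq j_1.
\end{equation}

Call an interval $[2lr_j,(2l+1)r_j]$, $l\in\mathbb{Z}$, \emph{admissible} if it is disjoint from $G_1\cup\dots\cup G_{j-1}$. Let $\chi_j\colon\R\to[0,1]$ be smooth with $|\chi_j'|\leq C/\tau_j$, equal to $0$ outside the admissible intervals, and equal to $1$ on the part of each admissible interval outside $G_j$. Then $\chi_j$ is locally constant outside $G_j$, and the sets $\{0<\chi_j<1\}$ are pairwise disjoint.

Using the loop from \eqref{loop}, define $f=(t,a,p,b,z)\colon\R^2\to\HH^2$ by
\begin{equation}\label{example}
\begin{aligned}
a&=\sum_jr_j^{M_1}\varphi_3(\chi_j(s)),& b&=\sum_jr_j^{M_1}\varphi_4(\chi_j(s))\cos(t/\tau_j),\\
z&=\sum_jr_j^{2M_1}\varphi_5(\chi_j(s))\cos(t/\tau_j),\quad& p&=\partial_tz.
\end{aligned}
\end{equation}
For larger $k$ and $n$, let $f$ be independent of the additional variables and set the additional components equal to zero.

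\begin{proposition}\label{properties}
The map $f$ is Lipschitz, $C^1$ and horizontal, and it has order $M$ almost everywhere.
\end{proposition}

\begin{proof}
Write $f=(t,0,0,0,0)+\sum_jf_j$, where $f_j$ collects the terms with index $j$. The contributions to $a$ and $b$ vanish outside $G_j$, and the contribution to $p$ has amplitude $O(\tau_j^{M_1})$. Hence
\begin{equation}\label{term}
|Df_j(t,s)|\leq C\tau_j^{M_1-1}+C\,r_j^{M_1}\tau_j^{-1}\mathbf{1}_{G_j}(s).
\end{equation}
This is summable because $\theta<M_1$, so $f$ is Lipschitz and $C^1$. We have $\partial_ta=0$ and $\partial_tz=p$. Since the sets $\{0<\chi_j<1\}$ are disjoint, the product $b\,\partial_sa$ contains no cross terms, and it equals $\partial_sz$ by \eqref{loop}. So $f$ is horizontal.

Let $\xi_0=(t_0,s_0)$ with $s_0$ as in \eqref{typical}. Define
\[g(t,s)=(t,0,0,0,0)+\sum_{j<j_1}f_j(t,s)+\sum_{j\geq j_1}f_j(t,s_0).\]
In the last sum only the components $p$ and $z$ are nonzero, and the derivatives of order $i$ of the $j$th term are $O(\tau_j^{M_1-i})$. Hence $g\in C^{M_1-}$, so $g$ has order $M$ at $\xi_0$.

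On $B(\xi_0,R)$, the $j$th term of $f-g$ vanishes unless $r_j<j^2R$. The proportion of this ball in which $s\in G_j$ is at most $C\tau_j(R^{-1}+r_j^{-1})$. So \eqref{term} gives
\[R^{-2}\int_{B(\xi_0,R)}|Df-Dg|\leq C\sum_{r_j<j^2R}j^2r_j^{M_1-1}=O^*(R^{M_1-1}).\]
Since $M<M_1$, the map $f$ has order $M$ at $\xi_0$.
\end{proof}

Suppose now that \eqref{small} fails for a horizontal $C^m$ map $F$. Write $F=(X,A,P,B,Z)$, with $X,P,Z$ real valued and $A,B$ valued in $\R^{n-1}$. By Fubini's theorem we may freeze the additional variables so that
\[E=\{(t,s)\in(0,1)^2:s\notin G,\ F(t,s)=f(t,s)\}\]
has positive area. Almost everywhere on $E$ we have $\mathrm{d}X=\mathrm{d}t$. Near a density point where this holds, $(t,s)\mapsto(X(t,s),s)$ is a $C^m$ diffeomorphism fixing the points of $E$. Composing $F$ with its inverse and restricting $E$, we may assume that $X=t$. Horizontality then gives $\partial_sZ=B\cdot\partial_sA$.

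The functions $A$ and $B$ vanish on $E$. By Lemma \ref{flat}, we can choose a density point $(t_0,s_0)\in E$ at which both \eqref{typical} and the hypotheses of Lemma \ref{mixed} hold. For large $j$, the interval $[s_0-2r_j,s_0+2r_j]$ is disjoint from $G_i$ for every $i<j$. Indeed, this follows from \eqref{typical} if $i\geq j_1$, and from $s_0\notin G_i$ if $i<j_1$. So $\chi_1,\ldots,\chi_{j-1}$ are constant on this interval. Choose $I=[2lr_j,(2l+1)r_j]$ with $s_0\in I\cup(I+r_j)$. Then $I$ is admissible.

Put $h=\pi\tau_j$ and fix an integer $N>2m$. The set of points $(t,s)$ satisfying
\[|t-t_0|<r_j,\qquad|\cos(t/\tau_j)|\geq1/2,\qquad s\in I\setminus G_j\]
has area at least a fixed multiple of $r_j^2$. Since $(t_0,s_0)$ is a density point of $E$, for large $j$ this set contains a point such that
\[(t+ih,s)\in E\quad\text{and}\quad(t+ih,s+r_j)\in E\qquad\text{for }0\leq i\leq N.\]
At all these points $Z=z$. We have $\chi_j(s)=1$ and $\chi_j(s+r_j)=0$, while $\Delta_h$ multiplies $\cos(t/\tau_j)$ by $-2$. The terms of index less than $j$ cancel, so
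\[|\Delta_h^NZ(t,s+r_j)-\Delta_h^NZ(t,s)|\geq2^N\Big(\frac12r_j^{2M_1}-\sum_{i>j}r_i^{2M_1}\Big)\geq r_j^{2M_1}.\]
By Lemma \ref{mixed}, the left side is at most $Cr_j^{(1+\theta)m}$. Letting $j\to\infty$ gives
\[m\leq\frac{2M_1}{1+\theta}=\mu(M_1).\]
This contradicts the choice of $M_1$ and proves part (1).

For part (2), choose instead $M_1$ with $M/2<M_1<m$, and define $r_j$, $G_j$ and $\chi_j$ from this $M_1$ as before. Let $\gamma(s)=(a,b,z)(0,s)$, with $a,b,z$ as in \eqref{example}. By the first paragraph of the proof of Proposition \ref{properties}, $\gamma$ is a Lipschitz horizontal curve in $\HH^1$. We obtain $f$ from $\gamma$ by adding unused variables and zero components.

Given $j_1$, delete the terms with $j\geq j_1$ from $a$ and $b$, and mollify the corresponding terms of $z$ at scale $r_j/j^2$. The result is of class $C^{2M_1-}\subset C^M$, and it agrees with $\gamma$ wherever \eqref{typical} holds. Taking $j_1$ large, we see that $f$ has Lusin approximations of class $C^M$.

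If \eqref{small} fails, then by Fubini's theorem some horizontal $C^m$ curve $(A,B,Z)$ agrees with $\gamma$ on a set $E\subset(0,1)\setminus G$ of positive measure. As above, choose a density point $s_0\in E$ satisfying \eqref{typical} at which all derivatives of $A$ and $B$ of order less than $m$ vanish. For large $j$ we find $s\in I\setminus G_j$ with $s,s+r_j\in E$. Then
\[\frac12r_j^{2M_1}\leq|Z(s+r_j)-Z(s)|=\Big|\int_s^{s+r_j}B\cdot A'\Big|\leq Cr_j^{2m},\]
which is impossible for large $j$. This completes the proof of Theorem \ref{sharp}.

Together, the two theorems determine exactly what remains of the theorem of \cite{CPS21} in higher dimensions.

\begin{corollary}\label{integers}
Let $k,n,M\geq2$ and $m\geq1$ be integers. The following are equivalent.
\begin{enumerate}
\item Every Lipschitz horizontal map $(0,1)^k\to\HH^n$ whose derivative is $M-1$ times $L^1$ differentiable almost everywhere has horizontal Lusin approximations of class $C^m$.
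\item $(3M+1)m\leq2M(M+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The number $\mu(M)$ is not an integer, because $3M+1$ is coprime to $M$ and larger than $2(M+1)$. If $m<\mu(M)$, apply Theorem \ref{main}. If $m>\mu(M)$, choose $M'>M$ with $m>\mu(M')$ and apply Theorem \ref{sharp} with $M'$ in place of $M$.
\end{proof}

\end{document}
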